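\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{Higher degrees of integrable lattice equations and a loop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees, in every codimension, of the evolution of the Adler--Bobenko--Suris equations from one staircase to another. The result holds for all non-degenerate values of the parameters, autonomous or not, and covers the general $Q_V$ equation and its non-autonomous version. The degrees are the same for all these equations and are given by a loop model with loop weight $-2$. It follows that the linear partial difference equation which Roberts and Tran obtained for the first degree, subject to a conjecture, holds unconditionally and in every codimension. We also find the leading term of the degree in each codimension. For comparison, we compute all dynamical degrees of the periodic reductions of a very general quad equation.
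\end{abstract}
\maketitle

\section{Introduction}

The growth of the degrees of iterates is one of the sharpest tests of integrability for a discrete system. Its exponential rate is the algebraic entropy of Bellon and Viallet \cite{BV}. The test was carried over to lattice equations in \cite{TGR,V}, and in \cite{HV} slow growth was related to a factorisation on $2\times2$ blocks.

Roberts and Tran \cite{RT} took initial values depending on one indeterminate. They argued that, for many integrable equations, the degree of $u_{l,m}$ satisfies
\begin{equation}\label{RT}
D_{l+1,m+1}+D_{l,m-1}+D_{l-1,m}=D_{l-1,m-1}+D_{l+1,m}+D_{l,m+1}.
\end{equation}
Their derivation rests on a conjectured recurrence for common factors. Mase \cite{Mase} has since made a singularity method rigorous for a class of quad equations, obtaining exact degrees in each initial value. Related work on maps of high dimension includes \cite{vdK,Tak,KdV}.

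These works study the first degree, which is the degree of the image of a curve. A birational map also has a degree in each codimension $k\ge2$. These depend on the indeterminacy loci of codimension up to $k$, and they are not determined by the first degree. We know of no published formula for them for the Adler--Bobenko--Suris (ABS) equations \cite{ABS}.

Let the initial values be general rational functions of $k$ indeterminates $w_1,\dots,w_k$. For sites $v_1,\dots,v_k$ on a later staircase, let $D(v_1,\dots,v_k)$ be the degree of the map $w\mapsto(u_{v_1},\dots,u_{v_k})$. For $k=1$ this is the reduced degree of \cite{RT}. Our results are as follows.

\smallskip
1. For every ABS equation with non-degenerate parameters, all these degrees are given by one explicit sum. One diagonal is chosen in each square, and each interior cluster of diagonals has weight $-2$ (Theorem \ref{main}). The same sum with weight $0$ is the count before cancellation.

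2. For every $k$, the degree $D(v_1,\dots,v_k)$ satisfies \eqref{RT} in each argument, wherever the other sites lie to the north-west or south-east (Theorem \ref{rec}). For these equations, the case $k=1$ is the degree relation of \cite{RT}, with no conjecture needed.

3. For corner data of degree one and non-adjacent sites $v_j=(l_j,m_j)$ with coordinates at most $n$,
\[
D(v_1,\dots,v_k)=\prod_{j=1}^k 2l_jm_j+O(n^{2k-1})
\]
(Theorem \ref{growth}).

4. For a very general autonomous quad equation, each dynamical degree of a coprime periodic reduction is a product of moduli of roots of an explicit polynomial (Theorem \ref{red}).

\smallskip
The main proof lets the parameters of two crossing strips coincide. The equation on their common square then factorises, and the variety of solutions splits in two, as in the Kauffman bracket \cite{Kau} and the expansion of chord diagrams \cite{Nak}. The difficulty is to show that no other component appears, either there or at special parameters such as the autonomous ones. For this we use the edge biquadratics and the symplectic conservation law of \cite{ABS}, the Lax matrices of \cite{BS,Nij}, and Atkinson's idea of following chains of singular edges \cite{Atk}.

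Section 2 fixes the setting and Section 3 gives the count before cancellation. The loop formula is proved in Section 4 and applied in Section 5. Section 6 treats reductions.

\section{The setting and preliminary facts}

\subsection{The equations}
Write $u,u_1,u_2,u_{12}$ for $u_{l,m},u_{l+1,m},u_{l,m+1},u_{l+1,m+1}$. The ABS equations are $Q(u,u_1,u_2,u_{12};\alpha_l,\beta_m)=0$, where $Q$ is one of
\begin{align*}
H_1:\ &(u-u_{12})(u_1-u_2)+\beta-\alpha,\\
H_2:\ &(u-u_{12})(u_1-u_2)+(\beta-\alpha)(u+u_1+u_2+u_{12}+\alpha+\beta),\\
H_3:\ &\alpha(uu_1+u_2u_{12})-\beta(uu_2+u_1u_{12})+\delta(\alpha^2-\beta^2),\\
Q_1:\ &\alpha(u-u_2)(u_1-u_{12})-\beta(u-u_1)(u_2-u_{12})+\delta^2\alpha\beta(\alpha-\beta),\\
Q_2:\ &Q_1|_{\delta=0}+\alpha\beta(\alpha-\beta)(u+u_1+u_2+u_{12}-\alpha^2+\alpha\beta-\beta^2),\\
Q_3:\ &(\beta^2-\alpha^2)(uu_{12}+u_1u_2)+\beta(\alpha^2-1)(uu_1+u_2u_{12})-\alpha(\beta^2-1)(uu_2+u_1u_{12})\\
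&\quad-\delta^2(\alpha^2-\beta^2)(\alpha^2-1)(\beta^2-1)/(4\alpha\beta),\\
Q_4:\ &\alpha(uu_1+u_2u_{12})-\beta(uu_2+u_1u_{12})-\theta\big(uu_{12}+u_1u_2-\alpha\beta(1+uu_1u_2u_{12})\big).
\end{align*}
The parameters lie on a smooth irreducible curve $\Gamma$. It is $\CC$ for $H_1,H_2$; it is $\CC\setminus\{0\}$ for $H_3,Q_1,Q_2$; and it is $\CC\setminus\{0,\pm1\}$ for $Q_3$. For $Q_4$ a parameter is a point $(\alpha,A)$ with $A^2=\alpha^4+\delta\alpha^2+1$ and $\alpha\ne0$, where $\delta^2\ne4$. In that case $\theta=(\alpha B-\beta A)/(1-\alpha^2\beta^2)$ is the first coordinate of $(\alpha,A)-(\beta,B)$ in the group law.

These equations have the symmetries of the square and are consistent around the cube \cite{ABS,ABS2}. We use three further properties, all obtained by expansion.

(P1) For equal parameters, $Q$ is a non-zero multiple of $(u-u_{12})(u_1-u_2)$.

(P2) We have $Q_{u_2}Q_{u_{12}}-QQ_{u_2u_{12}}=\kappa(\alpha,\beta)\,h(u,u_1;\alpha)$, with $h$ and $\kappa$ as follows.
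\[
\begin{array}{l|l|l}
 & h(x,y;\alpha) & \kappa(\alpha,\beta)\\ \hline
H_1&1&\alpha-\beta\\
H_2&x+y+\alpha&2(\alpha-\beta)\\
H_3&xy+\delta\alpha&\beta^2-\alpha^2\\
Q_1&(x-y)^2/\alpha-\delta^2\alpha&\alpha\beta(\alpha-\beta)\\
Q_2&(x-y)^2/\alpha-2\alpha(x+y)+\alpha^3&\alpha\beta(\alpha-\beta)\\
Q_3&\frac{\alpha(x^2+y^2)-(1+\alpha^2)xy}{\alpha^2-1}+\frac{\delta^2(\alpha^2-1)}{4\alpha}&(\alpha^2-\beta^2)(\alpha^2-1)(\beta^2-1)\\
Q_4&\big(x^2+y^2-2Axy-\alpha^2(1+x^2y^2)\big)/\alpha&\alpha\beta\theta
\end{array}
\]
Thus $h$ is symmetric, and $\kappa$ is antisymmetric with a simple zero along the diagonal of $\Gamma^2$.

(P3) Regard biquadratics as forms of bidegree $(2,2)$ on $\PP^1\times\PP^1$. Call $x$ \emph{special} if $h(x,\cdot\,)\equiv0$. There is no special value for $Q_1,\dots,Q_4$. For $H_1,H_2,H_3$ the only one is $\infty$, together with $0$ for $H_3$ with $\delta=0$. The diagonal biquadratic $Q_{u_1}Q_{u_2}-QQ_{u_1u_2}$ is non-zero when $u$ is special and $u_{12}$ is not. Indeed, in these three cases it is $-(u-u_{12})^2$, $(\alpha-\beta)^2-(u-u_{12})^2$ and $(\alpha u-\beta u_{12})(\alpha u_{12}-\beta u)$.

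\smallskip
A pair $(\alpha,\beta)$ is \emph{admissible} if $\kappa(\alpha,\beta)\ne0,\infty$. Then $Q$ is irreducible and involves all four fields, since otherwise an edge biquadratic would vanish. \emph{Our only assumption is that the pair on each square is admissible.}

This also covers $Q_V$ \cite{QV} and its non-autonomous version \cite{GSL}, provided that no edge biquadratic has a factor in one variable, which is the general case. By \cite[Theorem 3]{ABS2}, such a polynomial becomes one of $Q_1,\dots,Q_4$ after a M\"obius transformation of each variable. In these equations neighbouring squares carry mirror images of one polynomial. Hence one transformation for each parity class of $(l,m)$ works on the whole lattice, and it changes no degree.

Solving $Q(x,y,z,z';\alpha,\lambda)=0$ gives a M\"obius map $z'=L(x,y;\alpha,\lambda)[z]$, with $\det L=-\kappa(\alpha,\lambda)h(x,y;\alpha)$. By (P1), at $\lambda=\alpha$ the matrix $L$ has rank one, with kernel $y$ and image $x$. Reversing the edge inverts $L$ projectively. Consistency says that the product of these matrices around a square is scalar \cite{BS,Nij}.

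\subsection{The degrees}
A \emph{staircase} is a lattice path with steps to the right and downwards; a corner is an example. Let $P$ be the initial staircase, with $N$ edges. Let $P'$ be a staircase with the same end points, lying on or above $P$. For a set $I$ of $N+1$ sites of $P\cup P'$, let $Z(I)$ be the degree of the rational map $(u_i)_{i\in P}\mapsto(u_i)_{i\in I}$. We put $Z(I)=0$ if the map is not dominant or a site is repeated. These numbers form the full multidegree of the evolution from $P$ to $P'$.

Now let $u_i$, $i\in P$, be a quotient of two general polynomials of degree $d_i$ in $w_1,\dots,w_k$. For $v_1,\dots,v_k\in P'$ we have
\begin{equation}\label{DZ}
D(v_1,\dots,v_k)=\sum_{J\subset P,\ |J|=k}Z\big((P\setminus J)\cup\{v_1,\dots,v_k\}\big)\prod_{i\in J}d_i .
\end{equation}
Indeed, apply Kleiman's transversality theorem \cite{Kl} to $\mathrm{PGL}_2^{N+1}$ acting on $(\PP^1)^{N+1}$. It shows that $D$ is the intersection number of the $k$-cycle of initial values with the closure of a general fibre of $(u_{v_1},\dots,u_{v_k})$. The multidegrees of the first are the products $\prod_{i\in J}d_i$, and those of the second are the numbers $Z$ in \eqref{DZ}.

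\section{Ambient degrees and the loop sum}

A \emph{state} $\sigma$ is a choice of one diagonal in each square between $P$ and $P'$. The diagonals divide the sites into connected \emph{clusters}, which may be single sites. Let $\iota(\sigma)$ be the number of \emph{interior} clusters, those that miss $P\cup P'$. Define
\[
Z_\xi(I)=\sum_\sigma\xi^{\iota(\sigma)},
\]
summed over the states in which each cluster meeting $P\cup P'$ contains exactly one site of $I$.

\begin{proposition}\label{amb}
For any rule whose polynomials are multi-affine, irreducible and involve all four fields, $Z(I)\le Z_0(I)$.
\end{proposition}

\begin{proof}
The solutions counted by $Z(I)$ are isolated solutions of the equations on the squares with the values on $I$ prescribed. By B\'ezout's theorem, their number is at most the coefficient of $\prod_vH_v$ in
\[
\prod_{i\in I}H_i\prod_{\text{squares}}\big((H_{l,m}+H_{l+1,m+1})+(H_{l+1,m}+H_{l,m+1})\big).
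\]
Expand this over states. A cluster that is a tree contributes the factor $1$ if it contains exactly one site of $I$, and $0$ otherwise. Every cycle surrounds an interior cluster. So an innermost interior cluster is a tree and contributes $0$, while a state with $\iota=0$ consists of trees.
\end{proof}

A similar bound for cross-ratio degrees is due to Silversmith \cite{Sil}.

\section{Integrable lattice rules: exact degrees}

For the ABS equations, the effect of all cancellations is to change the weight from $0$ to $-2$.

\begin{theorem}\label{main}
For every ABS equation with admissible parameters, and all $P$, $P'$ and $I$,
\[
Z(I)=Z_{-2}(I).
\]
\end{theorem}

The proof is an induction over a larger class of domains, and takes up this section.

\subsection{Diagrams and their boundary values}
A \emph{diagram} consists of $N$ arcs in a disc, called \emph{tracks}, with distinct end points on the circle. The tracks are monotone in height, meet transversally without triple points, and any two cross at most once. Fields live on the regions. Each piece of track separating two regions is an \emph{edge}, and each crossing is a \emph{face}. Track $c$ has a parameter $a_c\in\Gamma$, and $Q=0$ is imposed on the four regions at each face. We call $a=(a_c)$ admissible if every crossing pair is admissible.

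The domain between $P$ and $P'$ gives a diagram whose tracks are the rows and columns. Let $M$ denote the matching of the $2N$ end points. Every matching occurs, for example with straight chords.

Let $a$ be admissible over a field $K\supset\CC$. Move a horizontal line up the disc. Assign an indeterminate to the lowest region and to each region that begins at the lower end of a track, and solve the equation at each crossing. Each such step is birational, so the values met by the line stay algebraically independent. We obtain the \emph{generic solution}. It generates a field $F$ of transcendence degree $N+1$ over $K$, and $h\ne0$ on every edge.

The product of the matrices $L$ along a path of regions is an element of $\mathrm{PGL}_2(F(\Gamma))$, called the \emph{transport}. It depends only on the ends of the path. It is \emph{regular} at a point of $\Gamma$ if it is defined there as a map to $\mathrm{PGL}_2$.

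Choose a base point on the circle, and let $u_0,\dots,u_{2N}=u_0$ be the values met on going round. They define an irreducible variety $V\subset(\PP^1)^{2N}$. Let $L_i$ be the matrix of the $i$th boundary edge, from $u_{i-1}$ to $u_i$, and put $G_{pq}=L_{q-1}\cdots L_{p+1}$. The \emph{free values} are $u_0$ and those $u_p$ for which $p$ is the first end of a track.

\begin{lemma}\label{close}
If track $c$ has ends $p<q$, then
\begin{equation}\label{rule}
G_{pq}\text{ is regular at }\lambda=a_c,\qquad u_q=G_{pq}(a_c)[u_{p-1}].
\end{equation}
The $N+1$ free values generate $F$ and are algebraically independent.
\end{lemma}

\begin{proof}
Compute $G_{pq}$ along one side of $c$. Each factor comes from a track crossing $c$, so it is invertible at $a_c$. By the equations on the faces along $c$, these factors at $\lambda=a_c$ carry each value on the other side of $c$ to the next. This proves \eqref{rule}.

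By \eqref{rule} and induction, all boundary values lie in the field $F_0$ generated by the free values. Suppose that a region is joined to the boundary by a path with values in $F_0$. The transport to it from any boundary region is then defined over $F_0$. The argument above, applied to part of a track, puts the value on each adjacent region in $F_0$. Hence $F_0=F$, and independence follows from the transcendence degree.
\end{proof}

So $V=V(M,a)$ has dimension $N+1$ and depends only on $M$ and $a$. Moreover, any tuple that has $h\ne0$ on the boundary edges and satisfies \eqref{rule} is rational in its free values. If these are independent, the tuple is a generic point of $V(M,a)$.

\subsection{Limits have no singular boundary edge}
Let $B$ be a smooth irreducible curve and $K=\CC(B)$. Let $a:B\to\Gamma^N$ be generically admissible. Fix a point $0\in B$, with local parameter $t$, at which \emph{each crossing pair is admissible or equal}.

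The closure of $V(M,a)$ in $B\times(\PP^1)^{2N}$ is flat over $B$, so all its fibres have the same class. The cycle of the fibre over $0$ is
\begin{equation}\label{cycle}
\sum_\nu\nu(t)\,[E_\nu:\CC(W_\nu)]\;W_\nu
\end{equation}
\cite[Example 1.2.3]{Ful}. Here $\nu$ runs over the valuations of $F$ given by the prime divisors above $0$ on the normalisation. The residue field $E_\nu$ is finite over the function field of the centre $W_\nu$, and $\dim W_\nu=N+1$.

Fix such a $\nu$, with ring $\OO$ and maximal ideal $\mm$, and denote residues by bars. After one constant M\"obius transformation of all fields, every value lies in $\OO$. Properties (P1)--(P3) are covariant under this change. For an edge $e$ put $m_e=\nu(h_e)\ge0$, and call $e$ \emph{singular} if $m_e>0$.

\begin{lemma}\label{sing}
No boundary edge is singular.
\end{lemma}

\begin{proof}
By completing, embed $F$ in $E((s))$, where $E$ is finite over $E_\nu$ and $t$ is a power of $s$. The $E$-space $T$ of $\CC$-derivations of $E$ has dimension $N+1$. Its elements are determined by their values on $\bar u_0,\dots,\bar u_{2N-1}$. They act on $E((s))$ coefficientwise and kill $K$. For $X,Y\in T$ and an oriented edge $xy$, put
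\[
\omega_{xy}=\frac{Xx\,Yy-Yx\,Xy}{h(x,y)}.
\]
Call a vertex special if its residue is special. Call an edge \emph{ordinary} if it has no special end.

\emph{Step 1: one face.} Let $x_1,\dots,x_4$ be its values in cyclic order, and put $q_j=\partial Q/\partial x_j$. By (P2) and symmetry,
\[
q_3q_4=\kappa h_{12},\quad q_1q_2=\kappa h_{34},\quad q_1q_4=-\kappa h_{23},\quad q_2q_3=-\kappa h_{41}.
\]
Since $\sum q_jXx_j=\sum q_jYx_j=0$, this gives
\begin{equation}\label{om}
\omega_{23}+\omega_{34}=\kappa\,\frac{Xx_1\,Yx_3-Yx_1\,Xx_3}{q_2q_4}=-(\omega_{41}+\omega_{12}).
\end{equation}
We claim that, summing over the ordinary edges of the face,
\begin{equation}\label{face}
\sum\pm m_e=0,\qquad \sum\omega_e\equiv0\pmod s,
\end{equation}
where the signs alternate around the face.

If no vertex is special, use $h_{12}h_{34}=h_{23}h_{41}$ and \eqref{om}. If only $x_1$ is special, then $q_2q_4$ is a unit by (P3). Hence $m_{23}=m_{34}$, and \eqref{om} vanishes modulo $s$ because $\bar x_1$ is constant. If exactly $x_1,x_2$ were special, all $q_j$ would be units by (P3), contradicting $h_{12}\in\mm$. In the remaining cases there is no ordinary edge.

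\emph{Step 2: chains of singular edges.} Call an edge \emph{bad} if it is ordinary and singular. By \eqref{face}, a face with a bad edge has two adjacent ones. So its bad edges are connected, and each edge of the face touches one of them.

Let $C$ be a connected component of the graph of bad edges. Sum the first relation in \eqref{face} over the faces having an edge in $C$, with signs fixed by a two-colouring of the regions. The interior edges cancel. What remains is $\sum(-1)^im_i=0$, summed over the boundary edges in $C$. So $C$ cannot contain exactly one boundary edge.

Let $r$ be the number of bad boundary edges, counted by position on the circle. Let $\mathcal C$ be the union of the components containing them; there are at most $r/2$ such components. The residues at the two ends of a bad edge are algebraic over each other, because neither is special. Hence the subspace $T_0\subset T$ killing the residues at all vertices of $\mathcal C$ has codimension at most $r/2$.

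\emph{Step 3: isotropy.} Take $X,Y\in T_0$. Put $\omega'_e=\omega_e$ on ordinary edges outside $\mathcal C$, and $\omega'_e=0$ on all other edges. The sum of $\omega'$ around each face vanishes modulo $s$. If the face has no edge in $\mathcal C$, this is \eqref{face}. Otherwise its ordinary edges outside $\mathcal C$ are non-singular and touch $\mathcal C$, so each term vanishes modulo $s$. Therefore the sum of $\omega'$ around the boundary vanishes modulo $s$.

Call a boundary position \emph{fixed} if its vertex is special or it is an end of a bad boundary edge. Call the other positions \emph{loose}. Evaluation on the loose positions embeds $T_0$ in a coordinate space. We have just shown that its image is isotropic for
\begin{equation}\label{form}
\sum_{i-1,\ i\ \text{loose}}\frac{d\bar u_{i-1}\wedge d\bar u_i}{\bar h_i},
\end{equation}
a form whose coefficients are finite and non-zero.

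Suppose that a boundary edge is singular, so that some position is fixed. If all positions are fixed, then $T_0=0$ and $\dim T\le r/2\le N$. Otherwise the loose positions form $b\ge1$ runs, of lengths $g_1,\dots,g_b$. The $b$ runs of fixed positions contain at least $r+b$ positions. On a run of length $g$, the form \eqref{form} has rank $2\lfloor g/2\rfloor$. Hence
\[
\dim T_0\le\sum_j\lceil g_j/2\rceil\le\frac{(2N-r-b)+b}{2}=N-\frac r2 .
\]
In both cases $\dim T\le N$, which is a contradiction.
\end{proof}

\subsection{The limit cycles}
Suppose that two tracks cross, with ends $(p_1,p_3)$ and $(p_2,p_4)$, where $p_1<p_2<p_3<p_4$. Let $M'$ be the matching obtained by joining $(p_1,p_4)$ and $(p_2,p_3)$ instead. Let $M''$ be obtained by joining $(p_1,p_2)$ and $(p_3,p_4)$.

\begin{proposition}\label{limit}
{\rm(i)} If $a(0)$ is admissible, the cycle \eqref{cycle} is $V(M,a(0))$.

{\rm(ii)} Suppose that at $0$ these two tracks have the same parameter $\alpha$, and that all other pairs of tracks are admissible. Then the cycle is $V(M',a(0))+V(M'',a(0))$, where the new tracks have parameter $\alpha$.
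\end{proposition}

\begin{proof}
Fix $\nu$. Let $c$ be a track whose parameter at $0$ is admissible with those of all tracks crossing it. We first show that \eqref{rule} for $c$ holds for the residues.

The local ring $R$ of $\Gamma\times\operatorname{Spec}\OO$ at $(a_c(0),\mm)$ is regular, hence factorial. Represent $G_{pq}$ by a matrix over $R$ with coprime entries, and let $\varpi$ generate $\mm$. Computed along the side of $c$, $G_{pq}$ is a product of matrices invertible over $R[1/\varpi]$. Computed along the boundary, it is a product of matrices invertible over $R_{(\varpi)}$, by Lemma \ref{sing}. So no prime of $R$ divides its determinant, and $G_{pq}\in\mathrm{PGL}_2(R)$. Evaluation at $\lambda=a_c$ therefore commutes with reduction, as required.

(i) Now \eqref{rule} holds for the residues and all tracks. So the residues of the $N+1$ free values generate $\CC(W_\nu)$, and they are independent because $\dim W_\nu=N+1$. Thus $W_\nu=V(M,a(0))$. Also, $\nu$ is the Gauss valuation in the free values, which assigns to a polynomial in them the least order at $0$ of its coefficients. So $\nu$ is unique, $\nu(t)=1$ and $E_\nu=\CC(W_\nu)$.

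(ii) The rule \eqref{rule} holds for the residues on all other tracks, for any base point. The four ends cut the circle into arcs $A_0,A_1,A_2,A_3$, where $A_j$ follows $p_j$ and $A_0$ contains the base point.

The reduced matrices $\bar L_i$ have scalar product around the circle. They are invertible at $\lambda=\alpha$, except that $\det\bar L_{p_j}$ has a simple zero there. So transport defines a closed walk $\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_3$ of length four in the tree of lattice classes at $\lambda=\alpha$ \cite[Chapter II, \S1]{Ser}. Here $\Lambda_i=\Lambda_j$ exactly when the transport from $A_i$ to $A_j$ is regular at $\alpha$. A tree has no cycle, so $\Lambda_1=\Lambda_3$ or $\Lambda_0=\Lambda_2$.

Let $p<q$ be two of the four ends, and suppose that $\bar G_{pq}$ and $\bar L_q\bar G_{pq}\bar L_p$ are both regular at $\alpha$. Take a representative of the first that is invertible at $\alpha$. The second matrix then has determinant zero at $\alpha$, so regularity forces it to vanish there. Hence $\bar G_{pq}(\alpha)$ sends the image $\bar u_{p-1}$ of $\bar L_p(\alpha)$ to the kernel $\bar u_q$ of $\bar L_q(\alpha)$. This is \eqref{rule} for $(p,q)$.

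If $\Lambda_1=\Lambda_3$, this applies to $(p_2,p_3)$ and $(p_1,p_4)$, so the residues satisfy \eqref{rule} for $M'$. With base point in $A_0$, the matchings $M$ and $M'$ have the same free values. As in (i), $\nu$ is the Gauss valuation $\nu_0$ for this base point, and it contributes $V(M',a(0))$ once. If $\Lambda_0=\Lambda_2$, move the base point to $A_1$. In the same way $\nu$ is the corresponding Gauss valuation $\nu_1$, and it contributes $V(M'',a(0))$ once.

Both $\nu_0$ and $\nu_1$ occur in \eqref{cycle}, since their centres have dimension $N+1$. For $\nu_0$ we cannot have $\Lambda_0=\Lambda_2$. Otherwise \eqref{rule} for $(p_1,p_2)$ would express the free residue $\bar u_{p_2}$ through earlier free residues. Likewise $\Lambda_1=\Lambda_3$ is impossible for $\nu_1$. So $\nu_0\ne\nu_1$, and both components occur.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The admissible parameters form a dense open subset of $\Gamma^N$, and any two points of $\Gamma^N$ lie on an irreducible curve. By Proposition \ref{limit}(i), the class $[M]$ of $V(M,a)$ is the same for all admissible $a$. By (ii),
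\[
[M]=[M']+[M''].
\]
If $\pi$ is a non-crossing matching, then $V(\pi,a)$ is the set of tuples that are constant on each of the $N+1$ regions of $\pi$.

Now smooth each crossing of a diagram in both ways, and give each closed loop the weight $-2$. The result is a formal sum $\langle M\rangle=\sum_\pi c_\pi\pi$ of non-crossing matchings. This is the Kauffman bracket at $A=1$, so it is invariant under the second and third Reidemeister moves \cite{Kau}. These moves connect any two systems of simple arcs with the same matching, as one sees by moving one arc at a time through simple arcs. So the sum depends only on $M$.

Smoothing one crossing of a diagram leaves simple arcs, since two tracks cross at most once. Therefore
\begin{equation}\label{skein}
\langle M\rangle=\langle M'\rangle+\langle M''\rangle .
\end{equation}
Induction on the number of crossings gives $[M]=\sum_\pi c_\pi[\pi]$.

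Finally, $Z(I)$ is the intersection number of $[M]$ with a fibre of the projection to the coordinates in $I$. For $[\pi]$ this number is $1$ if each region contains exactly one point of $I$, and $0$ otherwise. On the lattice, a smoothing is a choice of diagonal and the resulting regions are the clusters. The loops are the outer boundaries of the interior clusters. Hence $Z(I)=Z_{-2}(I)$. \qed

\section{The degree relation and polynomial growth}

In the diagram of $P$ and $P'$ we speak of \emph{bottom} and \emph{top} boundary positions. The two end points count as bottom positions. A \emph{cap} at a position is a chord joining the two boundary edges next to it.

\subsection{A linear equation in every codimension}

\begin{theorem}\label{rec}
Consider an ABS equation with admissible parameters, and any degrees $d_i$. Let the $2\times2$ block centred at $(l,m)$ lie on or above $P$. Let $v_2,\dots,v_k$ lie on a common staircase, each strictly north-west or strictly south-east of $(l,m)$. Then $D_v=D(v,v_2,\dots,v_k)$ satisfies \eqref{RT} at $(l,m)$.
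\end{theorem}

\begin{proof}
By \eqref{DZ} it suffices to treat $d(v)=Z(I'\cup\{v\})$, where $I'=(P\setminus J)\cup\{v_2,\dots,v_k\}$ has $N$ elements. Call $\pi$ \emph{good} if $I'$ meets $N$ different regions of it. Call the remaining region \emph{empty}. For a top position $y$, the number $d(y)$ is the sum of the $c_\pi$ over the good $\pi$ whose empty region contains $y$. Let $\eta(y)$ be the part of this sum in which $\pi$ has a cap at $y$.

Add a square above a top position $y\notin I'$ with neighbours $x$ and $z$, so that $y'=y+(1,1)$ replaces $y$. Each $\pi$ is replaced by $\pi+e\pi$. Here $e$ joins the regions of $x$ and $z$ and makes a cap at $y'$.

If $\pi$ is not good, neither is $e\pi$. If $\pi$ is good and has a cap at $y$, then its empty region is $\{y\}$ and $e\pi=-2\pi$. If $\pi$ is good with no cap at $y$, then $x$ and $z$ lie in different regions. In that case $e\pi$ is good exactly when one of these two regions is empty.

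Every good $e\pi$ has empty region $\{y'\}$. So $d$ and $\eta$ are unchanged at the other positions, and
\begin{equation}\label{system}
d(y')-d(y)=\eta(y')-\eta(y)=d(x)+d(z)-2\eta(y).
\end{equation}
In particular $\eta(y')+\eta(y)=d(x)+d(z)$.

By hypothesis, we can choose $P'$ through $v_2,\dots,v_k$ and along the left and lower sides of the block, and then add its four squares. Equation \eqref{system} for the first and last of them gives
\[
d_{l+1,m+1}-d_{l-1,m-1}=\eta_{l+1,m+1}-\eta_{l-1,m-1}=(d_{l+1,m}+d_{l,m+1})-(d_{l,m-1}+d_{l-1,m}).\qedhere
\]
\end{proof}

\subsection{Growth of the degrees}
From now on let all $d_i=1$. Let $S(v)$ be the number of squares above $P$ that lie south-west of $v$. For corner data, $S(l,m)=lm$.

For $k=1$, sum \eqref{system} over $J$. The initial values on $P$ are $d=1$ and $\eta=0$, and the solution is $\eta=2S$ with
\begin{equation}\label{first}
D(v)=2S(v)+1 .
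\end{equation}
This agrees with the table of degrees $2lm+1$ in \cite{RT}. B\'ezout's theorem bounds $D(v_1,\dots,v_k)$ by $\prod_jD(v_j)$. The next result shows that this bound is attained to leading order.

\begin{theorem}\label{growth}
Consider an ABS equation with admissible parameters. Let $v_1,\dots,v_k\in P'$ be at least two steps from each other and from the ends of $P'$. Then
\[
D(v_1,\dots,v_k)=\prod_{j=1}^k2S(v_j)+O(N^{2k-1}),
\]
with a constant depending only on $k$.
\end{theorem}

\begin{proof}
Number the $v_j$ from left to right. They divide the top edges into blocks $0,\dots,k$. Label each bottom edge by the block in which its track ends. This gives a word $w$ of length $N$ in which each letter occurs at least twice. Let $s_j(w)$ count the pairs in which a letter $\ge j$ precedes a letter $<j$. Such a pair is a row and a column that cross south-west of $v_j$, so $s_j(w)=S(v_j)$.

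Give the bottom positions weights $\rho_0,\dots,\rho_N$. If $v_1,\dots,v_k$ lie in different regions of $\pi$, let $\mathrm{wt}(\pi)$ be the product, over the other regions, of the total weight in each. Otherwise put $\mathrm{wt}(\pi)=0$. Define $\Phi_k(w;\rho)=\sum_\pi c_\pi\mathrm{wt}(\pi)$. By \eqref{DZ} and Theorem \ref{main}, $D=\Phi_k(w;1)$.

A cap inside a block has weight zero. So, by \eqref{skein}, the order of the ends within a block is immaterial. We prove by induction on $k$ that
\begin{equation}\label{ind}
\Phi_k(w;\rho)=\Big(\prod_i\rho_i\Big)\prod_{j=1}^k2s_j(w)+O(N^{2k-1})
\end{equation}
whenever the weights are bounded and boundedly many of them differ from $1$. For $k=0$ the formula is exact. For a sorted word and $k\ge1$, we have $\Phi_k=O(1)$ and all $s_j=0$.

Suppose that letters $b>a$ stand, in this order, on the two sides of bottom position $i$. By \eqref{skein}, interchanging them reduces $\Phi_k$ by the value of a matching with a cap at $i$ and a chord from block $a$ to block $b$. Delete the cap. This gives a factor $\rho_i$ and a merged position of weight $\rho_{i-1}+\rho_{i+1}$.

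If $a<c<b$, the chord crosses a track ending in block $c$. Then \eqref{skein} gives two terms, with chords from $a$ to $c$ and from $c$ to $b$. Each has one letter of the word changed. Repeating this, we get one term for each $j$ with $a<j\le b$, having a chord from block $j-1$ to block $j$.

That chord may be taken to be a cap at $v_j$. Deleting it merges the two blocks and leaves a value of $\Phi_{k-1}$. Every block still has at least two ends. The word has changed in boundedly many places, so each remaining $s_{j'}$ has changed by $O(N)$.

If $\rho_{i-1}=\rho_{i+1}=1$, the induction hypothesis shows that $\Phi_k$ has decreased by
\[
2\Big(\prod_{i'}\rho_{i'}\Big)\sum_{j=a+1}^{b}\ \prod_{j'\ne j}2s_{j'}(w)+O(N^{2k-3}).
\]
The interchange lowers $s_j$ by one exactly for $a<j\le b$. So the main term of \eqref{ind} decreases by the same amount, up to $O(N^{2k-3})$. At the boundedly many other positions $i$, both changes are $O(N^{2k-2})$.

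Bubble sort orders $w$ using each position at most $N$ times. The total error is therefore $O(N^2\cdot N^{2k-3}+N\cdot N^{2k-2})$, which proves \eqref{ind}.
\end{proof}

\section{Application to maps from periodic reductions}

Let $p\ne q$ be coprime positive integers, and put $N=p+q$. Let $Q$ be an autonomous multi-affine polynomial that is irreducible and involves all four fields. The ansatz $u_{l,m}=U_{pl+qm}$ gives
\[
Q(U_s,U_{s+p},U_{s+q},U_{s+N})=0,
\]
which defines a birational map of $(\PP^1)^N$.

For $k$-element sets $J\subset[0,N)$ and $J'\subset[n,n+N)$, let $Z(J,J')$ be the degree of the map from the initial values to the $U_i$ with $i\in([0,N)\setminus J)\cup J'$. The $k$th dynamical degree is
\[
\lambda_k=\lim_{n\to\infty}\Big(\sum_{J,J'}Z(J,J')\Big)^{1/n}.
\]

For the ABS equations, \eqref{first} bounds the first degree quadratically in $n$, since specialising the initial values cannot raise it. As $\lambda_k\le\lambda_1^k$, all $\lambda_k$ equal $1$. At the other extreme, the ambient count is attained.

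\begin{theorem}\label{red}
Let $1\le k\le N$. Choose signs $\varepsilon_1,\varepsilon_2$ with $\varepsilon_1^q\varepsilon_2^p=(-1)^{k-1}$. Let $\mu_k$ be the product of the $k$ largest moduli of the roots of
\[
z^{N}-\varepsilon_1z^q-\varepsilon_2z^p-\varepsilon_1\varepsilon_2 .
\]
Then $\lambda_k\le\mu_k$ for every $Q$. Equality holds for all $Q$ outside a countable union of proper algebraic subsets.
\end{theorem}

\begin{proof}
Let $n\ge N$. As in Proposition \ref{amb}, B\'ezout's theorem bounds $Z(J,J')$ by a number of matchings. These match the equations $s=0,\dots,n-1$ bijectively with the unprescribed variables, each equation with a variable occurring in it. Draw an arrow $i\to s+N$ whenever equation $s$ is matched with $U_i$ and $i\ne s+N$. This identifies the matchings with the families of $k$ disjoint paths from $J$ to $J'$ having steps $p,q,N$, none of which ends in $[0,N)$.

Consider the rule $u_{12}=u_2^{\varepsilon_1}u_1^{\varepsilon_2}u^{\varepsilon_1\varepsilon_2}$, which is multi-affine after clearing denominators. Its reduction is a monomial map. So $Z(J,J')$ is the absolute value of a $k\times k$ minor of $C^n$, where $C$ is the companion matrix of the polynomial above; compare \cite{FW,Lin}. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, this minor is a signed sum over the same families. The steps $p,q,N$ have weights $\varepsilon_1,\varepsilon_2,\varepsilon_1\varepsilon_2$.

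Lift a family to $\ZZ^2$. It becomes a family of disjoint paths between two staircases, with steps $(1,0),(0,1),(1,1)$ and period $(q,-p)$. By planarity it joins the $j$th source to the $(j+r)$th sink, for one integer $r$. Its permutation has sign $(-1)^{r(k-1)}$. Its total displacement is a constant plus $r(q,-p)$, so its weight is a constant sign times $(\varepsilon_1^q\varepsilon_2^p)^r$.

All terms therefore have the same sign, and the monomial rule attains the B\'ezout bound. The sum of the absolute values of the $k\times k$ minors of $C^n$ has growth rate $\mu_k$. This proves $\lambda_k\le\mu_k$ for every $Q$.

The solutions counted for the monomial rule are simple, so they persist for nearby $Q$. For each $n$, the bound is thus attained on a non-empty Euclidean open set of rules. The degree is a constructible function of $Q$, so the bound is attained on a dense Zariski open set. Intersecting these sets over $n$ completes the proof.
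\end{proof}

\section{Discussion}

The universality that Roberts and Tran found in the first degree holds for the whole multidegree of the ABS equations. Their linear equation comes from the single relation \eqref{skein}, and no description of common factors is needed.

Some questions are not settled here. The sites in Theorem \ref{main} lie on the boundary of the domain, and we have no formula when values are prescribed at interior sites. The proof uses consistency around the cube and (P1)--(P3). It therefore does not cover the other integrable equations of \cite{RT}, such as the Tzitzeica and Lotka--Volterra equations. For periodic reductions of the ABS equations two tracks cross repeatedly, and we obtain only upper bounds for the degrees.

\end{document}
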